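\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\def\Cb{{\rm C}_{\rm b}}
\def\Cbi{{\rm C}_{\rm b}^\infty}
\def\Fb{{\rm F}_{\rm b}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\def\A{\mathcal{A}}
\def\d{{\rm d}}
\def\e{\mathbb{E}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\N{\mathbb{N}}
\def\p{\mathcal{P}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
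\def\U{\mathcal{U}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\one{\mathds{1}}

\begin{document}

\title[An equivalence theorem]{An equivalence theorem for nonlinear semigroups,
viscosity solutions and martingale problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 For a possibly nonlinear operator $A$ which satisfies the maximum principle on a locally compact
 separable metric space, we prove that the viscosity comparison principle for $\partial_tu=Au$
 holds if and only if every monotone Chernoff approximation of $A$ converges, and if and only if
 all monotone semigroups with generator $A$ agree on continuous functions. This is a converse to
 the theorem of Barles and Souganidis. If $A$ is convex, it suffices to consider convex
 approximations. For Isaacs operators, the comparison principle is equivalent to the existence of
 a value and, for linear operators, to the well-posedness of the martingale problem. The
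 coefficients only have to be continuous. As applications, we derive comparison principles from
 pathwise uniqueness and from uniqueness in law, as well as a central limit theorem for convex
 expectations with state-dependent volatility.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we determine exactly when the Chernoff approximations of a nonlinear generator
converge and when a monotone semigroup is characterized by the values of its generator at test
functions. Let $A\colon D\to\Cb$ be an operator satisfying the maximum principle, where $D$ is a
space of test functions such as $\Cbi(\R^d)$. There are three standard ways to associate dynamics
to $A$. One can take monotone operators $(I(h))_{h>0}$ with $I'(0)=A$ and try to pass to the limit
\begin{equation} \label{eq:intro}
 S(t)f=\lim_{n\to\infty}I\big(\tfrac{t}{n}\big)^nf.
\end{equation}
One can look for viscosity solutions of
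\begin{equation} \label{eq:pde}
 \partial_tu=Au.
\end{equation}
Finally, one can solve the martingale problem, control problem or game described by $A$.

Building on~\cite{BDKN}, Blessing and Kupper~\cite{BK} follow the first route for convex operators.
They give sufficient conditions under which the limit~\eqref{eq:intro} exists and depends only on
$A$, and they deduce limit theorems for convex expectations. Their main condition is an approximate
translation invariance on Lipschitz functions which, for a linear diffusion, forces the covariance
to be constant. At the end of their article, they ask how this approach compares with the theory of
viscosity solutions.

The general results linking the three approaches all start from the \emph{comparison principle},
which states that a semicontinuous subsolution of equation~\eqref{eq:pde} stays below a
semicontinuous supersolution if it does so initially. By the theorem of Barles and
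Souganidis~\cite{BS}, it implies the convergence of monotone schemes; see~\cite{DRR} for a recent
extension. It implies the uniqueness of monotone semigroups, since their orbits are viscosity
solutions, see~\cite{AGLM,Biton} and, for sublinear Markov semigroups,~\cite{PCP}. It also implies
that stochastic differential games have a value, see Fleming and Souganidis~\cite{FS}, and that
martingale problems have at most one solution, see Costantini and Kurtz~\cite{CK}. The comparison
principle itself has to be supplied separately. This is usually done by doubling the variables,
which requires structural conditions on the coefficients, see~\cite{BI,CIL,DFKN,GMS}.

Our main result is that all these implications can be reversed, with no such conditions. On a
locally compact separable metric space and under the mild Assumption~\ref{ass:A}, the comparison
principle is \emph{equivalent} to each of the following statements:
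\begin{itemize}
 \item[(a)] The limit~\eqref{eq:intro} exists for every monotone scheme, see Theorem~\ref{thm:main}.
 \item[(b)] Any two monotone semigroups on the bounded functions with generator $A$ coincide on
  $\Cb$, see Theorem~\ref{thm:main}.
 \item[(c)] For convex $A$: the limit~\eqref{eq:intro} exists for every convex monotone scheme, see
  Theorem~\ref{thm:convex}.
 \item[(d)] For convex $A$: the resolvent equation satisfies the comparison principle, see
  Theorem~\ref{thm:convex}.
 \item[(e)] For an Isaacs operator $A$: the game has a value, see Theorem~\ref{thm:game}. For a
  Bellman operator, this means that piecewise constant controls achieve the value of the relaxed
  problem, see Corollary~\ref{cor:control}.
 \item[(f)] For linear $A$: the martingale problem is well-posed, see Corollary~\ref{cor:linear}.
\end{itemize}
The equivalence with~(c) answers the question from~\cite{BK}: all convex Chernoff approximations of
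a generator converge precisely when the viscosity approach applies to it. In contrast, uniqueness
among strongly continuous semigroups on $\Cb$ is strictly weaker, see Example~\ref{ex:peano}.

The proofs rest on three constructions. First, the functions which can be compared with classical
sub- or supersolutions give rise to a minimal and a maximal semigroup with generator $A$. This
elementary variant of Perron's method~\cite{Ishii} settles~(a) and~(b). Second, since the minimal
semigroup need not be convex even if $A$ is linear, we obtain~(c) from a different scheme. It is the
lower envelope of the convex hull of the classical supersolutions and one viscosity supersolution.
Third, we show in Theorem~\ref{thm:sub} that every subsolution of a Bellman equation is dominated by
the payoff of some relaxed control. Here, the Hahn--Banach theorem turns the subsolution inequality
into a transition kernel, so that no regularization in space is needed.

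Statements like Theorem~\ref{thm:sub} are known as suboptimality or viability theorems. We refer
to~\cite{Subbotin} for first order equations and to~\cite{BJ,Swiech} for controlled diffusions
in $\R^d$. Our proof combines the construction of Markov chains from the maximum principle
in~\cite[Section~4.5]{EK} with the convex duality for control problems from~\cite{BB,FV,KS}. The
passage between resolvent and evolution equations adapts an idea of Crandall and Evans~\cite{CE},
and the abstract notion of a viscosity solution follows Feng and Kurtz~\cite{FK}. Two linear results
precede the converse implications above. A martingale problem is well-posed if it has only one
strong Markov selection, see~\cite[Section~12.2]{SV}, and viscosity solutions of uniformly elliptic
equations with measurable coefficients are limits of classical solutions, see~\cite{Jensen}.

Due to~(e) and~(f), uniqueness theorems from stochastic analysis become comparison principles. In
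Section~\ref{sec:app}, we show that pathwise uniqueness for the controlled equation implies the
comparison principle for Bellman and Isaacs equations, see Theorem~\ref{thm:path}. This yields a
central limit theorem for convex expectations with state-dependent and non-Lipschitz volatility, see
Corollary~\ref{cor:CLT}. For convex semilinear equations, uniqueness in law is enough, also on
spaces of measures, see Theorem~\ref{thm:law}.

\section{Monotone semigroups}
\label{sec:SG}

Let $(E,\rho)$ be a locally compact separable metric space. We denote by $\Fb$ the space of all
bounded functions $f\colon E\to\R$, measurable or not, by $\Cb$ the subspace of continuous functions
and by $\|\cdot\|$ the supremum norm. We write $K\Subset E$ if $K$ is compact. Convergence in the
mixed topology means bounded convergence which is uniform on compact sets. We frequently use Hahn's
insertion theorem: if $u\leq v$ are bounded, $u$ is upper semicontinuous and $v$ is lower
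semicontinuous, then $u\leq f\leq v$ for some $f\in\Cb$.

We fix an algebra $D$ of bounded Lipschitz functions which contains the constants and, for every
$K\Subset E$ and open set $O\supset K$, a function $f$ with $\one_K\leq f\leq\one_O$. Examples are
$\Cbi(\R^d)$ and the smooth cylinder functions on the space of probability measures on a torus. By
summing such functions, one sees that every continuous function which is constant outside a compact
set is a uniform limit of elements of $D$. Hence, for every $g\in\Cb$, $K\Subset E$ and
$\epsilon>0$, there exist $\psi_\pm\in D$ with
\begin{equation} \label{eq:psi}
 \psi_-+\epsilon\leq g\leq\psi_+-\epsilon \mbox{ on } E
 \quad\mbox{and}\quad \psi_+-\psi_-\leq4\epsilon \mbox{ on } K.
\end{equation}
We write $\K\Subset D$ if $\K$ is a compact subset of a finite-dimensional subspace of $D$. For
$K\Subset E$ and $r>0$, a \emph{cutoff for $(K,r)$} is a function $\chi\in D$ with $\chi\geq0$ and
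$\chi=0$ on $K$ such that $\{\chi\leq r\}$ is compact. The following assumption is in force
throughout this section.

\begin{assumption} \label{ass:A}
 The operator $A\colon D\to\Cb$ satisfies the following conditions:
 \begin{enumerate}
  \item $(Af)(x)\leq(Ag)(x)$ whenever $f,g\in D$ and $f-g$ attains its maximum at $x$.
  \item $A$ is continuous w.r.t. $\|\cdot\|$ on every finite-dimensional subspace of $D$.
  \item For every $\K\Subset D$, $K\Subset E$ and $r,\epsilon>0$, there exists a cutoff $\chi$ for
   $(K,r)$ with
   \[ A(f+\chi)\leq Af+\epsilon \quad\mbox{and}\quad A(f-\chi)\geq Af-\epsilon
      \quad\mbox{for all } f\in\K. \]
 \end{enumerate}
\end{assumption}

Condition~(i) is the maximum principle and implies $A(f+c)=Af$ for all $c\in\R$. Condition~(ii) is
automatic if $A$ is convex. Condition~(iii) excludes explosion and holds with $\chi=0$ if $E$ is
compact. On $\R^d$, all conditions are satisfied by $Af=F(\cdot,\nabla f,D^2f)$ if $F$ is continuous
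and non-decreasing in the last variable, $F(\cdot,0,0)$ is bounded and the functions
$F(x,\cdot,\cdot)$ are equicontinuous. Since $f\mapsto-A(-f)$ satisfies Assumption~\ref{ass:A} as
well, we state auxiliary results only for subsolutions.

\subsection{Viscosity solutions and schemes}

A test function has the form $\phi(t)=\sum_{i=1}^k\gamma_i(t)f_i$ with $\gamma_i\in{\rm C}^1(\R)$
and $f_i\in D$. It is a \emph{classical subsolution (supersolution) on $[a,b]$} if
$\partial_t\phi\leq A\phi$ ($\partial_t\phi\geq A\phi$) on $[a,b]\times E$.

\begin{definition} \label{def:visc}
 An upper semicontinuous function $u\colon\R_+\times E\to\R$ which is bounded on bounded time
 intervals is called a subsolution if
 \[ \partial_t\phi(t,x)\leq(A\phi(t))(x) \]
 whenever $\phi$ is a test function, $J\subset(0,\infty)$ is an open interval and $u-\phi$ attains
 its maximum over $J\times E$ at $(t,x)$. Supersolutions are defined symmetrically and a viscosity
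 solution is both a sub- and a supersolution. We say that \emph{the comparison principle holds} if
 $u(0)\leq v(0)$ implies $u\leq v$ for all subsolutions $u$ and supersolutions $v$.
\end{definition}

\begin{definition} \label{def:scheme}
 A scheme on $\mathcal X\in\{\Cb,\Fb\}$ is a family $(I(h))_{h>0}$ of monotone operators
 $I(h)\colon\mathcal X\to\mathcal X$ which are cash additive, i.e., $I(h)(f+c)=I(h)f+c$ for all
 $c\in\R$, and satisfy
 \[ \lim_{h\downarrow0}\,\sup_{f\in\K}\left|\frac{I(h)f-f}{h}-Af\right|=0 \]
 in the mixed topology for all $\K\Subset D$. It is called convex if $f\mapsto(I(h)f)(x)$ is convex
 for all $h$ and $x$. A \emph{monotone semigroup with generator $A$} is a scheme with
 $I(s+t)=I(s)I(t)$ for all $s,t>0$, where we put $I(0):=\id$.
\end{definition}

The uniformity over $\K$ is the usual consistency for time-dependent test functions. For convex
operators, it follows from the condition $I'(0)f=Af$ for all $f\in D$ used in~\cite{BK}, because
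locally bounded families of convex functions on $\R^k$ are locally equi-Lipschitz. Monotone cash
additive operators are contractions. Hence, for every $\psi\in D$, there exists $C\geq0$ with
\begin{equation} \label{eq:time}
 \|I(h)^k\psi-\psi\|\leq Ckh \quad\mbox{for all } k\in\N \mbox{ and sufficiently small } h>0.
\end{equation}

\begin{lemma} \label{lem:barrier}
 Let $0\leq a<b$ and let $\phi$ be a classical supersolution on $[a,b]$. If $u$ is a subsolution or
 a classical subsolution on $[a,b]$, then
 \begin{equation} \label{eq:barrier}
  \sup_E\big(u(b)-\phi(b)\big)\leq\sup_E\big(u(a)-\phi(a)\big).
 \end{equation}
\end{lemma}
\begin{proof}
 We may assume that the right-hand side is zero. Suppose that $u(b,x)-\phi(b,x)>3\epsilon(b-a)$ for
 some $x\in E$ and $\epsilon>0$. By Assumption~\ref{ass:A}(ii), there exists $b'>b$ with
 $\partial_t\phi\geq A\phi-\epsilon$ on $[a,b']\times E$. Let $r$ be an upper bound for $u-\phi$ on
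 this set, let $\chi$ be a cutoff for $(\{x\},r)$ with $A(\phi(t)+\chi)\leq A\phi(t)+\epsilon$ for
 all $t\in[a,b']$ and let $\gamma\in{\rm C}^1(\R)$ be non-decreasing with $\gamma=0$ on
 $(-\infty,b]$ and $\gamma(b')=r$. Then, $u-\phi-\chi-\gamma-3\epsilon(t-a)$ attains a positive
 maximum over $[a,b']\times E$ at a point with $a<t<b'$. If $u$ is a subsolution, we obtain at this
 point the contradiction
 \[ \partial_t\phi+3\epsilon\leq A(\phi+\chi)\leq\partial_t\phi+2\epsilon. \]
 If $u$ is a classical subsolution, we maximize over $[a,b]\times E$ instead, and the same
 inequality follows from Assumption~\ref{ass:A}(i).
\end{proof}

The next lemma is the argument of Barles and Souganidis~\cite{BS} in the present setting.

\begin{lemma} \label{lem:BS}
 Let $(I(h))_{h>0}$ be a scheme, $f\in\Cb$, $h_n\downarrow0$ and
 $u_n(t):=I(h_n)^{\lfloor t/h_n\rfloor}f$. Then,
 \[ \overline u(t,x):=\limsup_{n\to\infty,\,(s,y)\to(t,x)}u_n(s,y) \]
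 defines a subsolution with $\overline u(0)\leq f$.
\end{lemma}
\begin{proof}
 By inequality~\eqref{eq:time}, the functions $u_n$ are uniformly bounded on bounded time intervals
 for large $n$ and $\overline u(0)\leq\psi$ for all $\psi\in D$ with $\psi\geq f$. Thus,
 $\overline u(0)\leq f$ follows from~\eqref{eq:psi}. Suppose that $\overline u-\phi$ attains its
 maximum over $J\times E$ at $(t_0,x_0)$, where $J\subset(0,\infty)$ is a compact neighbourhood of
 $t_0$, and that $\partial_t\phi-A\phi\geq\delta>0$ on $\{t_0\}\times O$ for an open set
 $O\ni x_0$. Choose $\zeta\in D$ with $0\leq\zeta\leq1$, $\zeta(x_0)=0$ and $\zeta=1$ outside $O$.
 We add $(t-t_0)^2+\eta\zeta+\chi$ to $\phi$, where $\eta>0$ is small and $\chi$ is a cutoff for
 $(\{x_0\},r)$ with $r$ large. By Assumption~\ref{ass:A}(ii) and~(iii), this can be done such that
 $\partial_t\phi>A\phi$ remains valid on $\{t_0\}\times O$. Now, this set contains all maximizers of
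 $\overline u-\phi$.

 Let $M_n$ be the supremum of $u_n-\phi$ over $(J\cap h_n\N)\times E$ and let $(t_n,x_n)$ attain it
 up to $h_n^2$. Because of $\chi$, these points stay in a compact set, and a subsequence converges
 to a maximizer $(t_0,x)$ of $\overline u-\phi$. It follows from
 $u_n(t_n-h_n)\leq\phi(t_n-h_n)+M_n$ that
 \[ \phi(t_n,x_n)-h_n^2\leq\big(I(h_n)\phi(t_n-h_n)\big)(x_n). \]
 We subtract $\phi(t_n-h_n,x_n)$, divide by $h_n$ and obtain in the limit that
 $\partial_t\phi\leq A\phi$ at $(t_0,x)$. This contradicts $x\in O$.
\end{proof}

In order to reverse this argument, we need a way to produce schemes. For every $h>0$, we fix a
locally finite continuous partition of unity $(\zeta_i^h)_i$ on $E$ such that the sets
$O_i^h:=\{\zeta_i^h>0\}$ are non-empty, relatively compact and have diameter at most $h^2$.

\begin{lemma} \label{lem:scheme}
 Let $(I(h))_{h>0}$ be monotone cash additive operators on $\Fb$. Assume that
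 $I(h)\phi(0)\geq\phi(h)$ for all classical subsolutions $\phi$ on $[0,h]$ and
 $I(h)\phi(0)\leq\phi(h)$ for all classical supersolutions $\phi$ on $[0,h]$. Then, $(I(h))_{h>0}$
 is a scheme. Moreover, for any choice of points $y_i^h\in O_i^h$, each of the three expressions
 \begin{equation} \label{eq:discrete}
  \sum_i\zeta_i^h\sup_{O_i^h}I(h)f, \qquad \sum_i\zeta_i^h\inf_{O_i^h}I(h)f, \qquad
  \sum_i\zeta_i^h\,(I(h)f)(y_i^h)
 \end{equation}
 defines a scheme which maps $\Fb$ into $\Cb$. If $(I(h))_{h>0}$ is convex, so are the first and the
 third one.
\end{lemma}
\begin{proof}
 Let $f\in\K\Subset D$, $K\Subset E$ and $\epsilon>0$. Choose $\psi_\pm$ as in~\eqref{eq:psi} for
 $g:=Af$. By Assumption~\ref{ass:A}(ii), there exists $h_0>0$ such that, for all $f'\in\K$ close to
 $f$, the function $f'+t\psi_+$ is a classical supersolution and $f'+t\psi_-$ is a classical
 subsolution on $[0,h_0]$. Hence, both $Af'$ and $(I(h)f'-f')/h$ lie between $\psi_-$ and $\psi_+$
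 for all $h\leq h_0$. Since $\K$ is compact, the first claim follows. The operators
 in~\eqref{eq:discrete} are monotone and cash additive and take values in $\Cb$. At a point $x$,
 their values lie between the infimum and the supremum of $I(h)f$ over the ball with radius $h^2$
 around $x$. Since $\K$ is equi-Lipschitz, $A\K$ is equicontinuous and $E$ is locally compact, they
 are schemes. The statement on convexity is clear.
\end{proof}

\subsection{The equivalence theorem}

\begin{lemma} \label{lem:extremal}
 There exist monotone semigroups $(S_\pm(t))_{t\geq0}$ on $\Fb$ with generator $A$ which satisfy
 the assumptions of Lemma~\ref{lem:scheme} such that
 \[ u(t)\leq S_+(t)u(0) \quad\mbox{and}\quad S_-(t)v(0)\leq v(t) \]
 for all $t\geq0$, subsolutions $u$ and supersolutions $v$.
\end{lemma}
\begin{proof}
 Let $\U$ be the set of all functions $u\colon\R_+\to\Fb$ which are bounded on bounded intervals and
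 satisfy inequality~\eqref{eq:barrier} for all $0\leq a<b$ and all classical supersolutions on
 $[a,b]$. This set is stable under addition of constants, time shifts and pointwise suprema of
 locally bounded families. It is also stable under concatenation: if $u$ has the defining property
 on $[0,s]$ and $w\in\U$ satisfies $w(0)\leq u(s)$, then the function which equals $u$ on $[0,s]$
 and $w(\cdot-s)$ on $(s,\infty)$ belongs to $\U$. By Lemma~\ref{lem:barrier}, the set $\U$ contains
 all subsolutions and the functions $c-\|A0\|t$ with $c\in\R$. Concatenating with the latter shows
 that every $f\in\Fb$ is the initial value of an element of $\U$ and that every classical
 subsolution on $[0,h]$ extends to an element of $\U$. We define
 \[ S_+(t)f:=\sup\{u(t)\colon u\in\U,\,u(0)\leq f\}. \]
 These operators are monotone and cash additive with $S_+(0)=\id$ and
 $\|S_+(t)f\|\leq\|f\|+\|A0\|t$, and it holds that $S_+(\cdot)f\in\U$. Stability under time shifts
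 yields $S_+(s+t)f\leq S_+(s)S_+(t)f$ and stability under concatenation yields the reverse
 inequality. The assumptions of Lemma~\ref{lem:scheme} hold by construction. The definition of
 $S_-$ is symmetric.
\end{proof}

\begin{theorem} \label{thm:main}
 The following statements are equivalent:
 \begin{enumerate}
  \item The comparison principle holds.
  \item For every scheme $(I(h))_{h>0}$ on $\Cb$, $f\in\Cb$ and $t>0$, the sequence
   $(I(t/n)^nf)_{n\in\N}$ converges pointwise.
  \item Any two monotone semigroups on $\Fb$ with generator $A$ coincide on $\Cb$.
 \end{enumerate}
 In this case, there exists a monotone semigroup $(S(t))_{t\geq0}$ on $\Cb$ with generator $A$ which
 is strongly continuous in the mixed topology, and $S(\cdot)f$ is the unique viscosity solution with
 initial value $f\in\Cb$. Furthermore, equation~\eqref{eq:intro} holds in the mixed topology for
 every $f\in\Cb$ and every scheme on $\Cb$ or $\Fb$.
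\end{theorem}
\begin{proof}
 First, we assume~(i). For every scheme and $f\in\Cb$, the upper and lower limits from
 Lemma~\ref{lem:BS} satisfy $\overline u(0)\leq f\leq\underline u(0)$ and therefore coincide. Hence,
 $(u_n)_{n\in\N}$ converges locally uniformly to a continuous viscosity solution with initial value
 $f$, which is unique by~(i). Applying this to semigroups yields~(iii), and the restriction of $S_+$
 to $\Cb$ has all the stated properties. In particular, (ii)~holds.

 Second, let $u$ be a subsolution and $v$ a supersolution with $u(0)\leq v(0)$. Choose $f\in\Cb$
 with $u(0)\leq f\leq v(0)$. If~(iii) holds, then $u(t)\leq S_+(t)f=S_-(t)f\leq v(t)$. Now, we
 assume~(ii) and fix $t>0$. Let $I_+$ be given by the first expression in~\eqref{eq:discrete} for
 $S_+$ and $I_-$ by the second one for $S_-$. Since $I_+(h)\geq S_+(h)$ and $I_-(h)\leq S_-(h)$,
 \[ u(t)\leq I_+\big(\tfrac tn\big)^nf \quad\mbox{and}\quad I_-\big(\tfrac tn\big)^nf\leq v(t)
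    \quad\mbox{for all } n\in\N. \]
 We interlace the two schemes by setting $I(h):=I_+(h)$ if $t/h$ is an even integer and
 $I(h):=I_-(h)$ otherwise. This is a scheme on $\Cb$, and the convergence of $I(t/n)^nf$ implies
 $u(t)\leq v(t)$.
\end{proof}

In statement~(iii), one cannot restrict to strongly continuous semigroups on $\Cb$.

\begin{example} \label{ex:peano}
 Let $E:=\R$ and $Af:=bf'$ with $b(x):=\sqrt{|x|}\wedge1$. With $\Psi(x):=\int_0^x\d y/b(y)$, the
 formula $(S(t)f)(x):=f(\Psi^{-1}(\Psi(x)+t))$ defines a strongly continuous monotone semigroup on
 $\Cb$ with generator $A$. It is the only one. Indeed, by Lemma~\ref{lem:BS}, the orbits of any such
 semigroup are continuous viscosity solutions. In the variable $y=\Psi(x)$, they solve
 $\partial_tu=\partial_yu$ for $y\neq0$. Hence, they are constant along the lines
 $t+y=\mbox{const}$ on both sides of $y=0$ and, by continuity, across it. Nevertheless, the Euler
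 scheme $(I(h)f)(x):=f(x+hb(x))$ satisfies $(I(h)^nf)(0)=f(0)$ and does not converge to
 $(S(t))_{t\geq0}$.
\end{example}

\subsection{Convex generators}

For $\lambda>0$ and $g\in\Fb$, a bounded upper semicontinuous function $U\colon E\to\R$ is called a
subsolution of the resolvent equation
\begin{equation} \label{eq:res}
 U-\lambda AU=g
\end{equation}
if $U(x)-\lambda(Af)(x)\leq g(x)$ whenever $f\in D$ and $U-f$ attains its maximum at $x$.
Supersolutions are defined symmetrically. The following lemma does not require convexity.

\begin{lemma} \label{lem:conv}
 Let $u$ be a subsolution, $T,\epsilon,\tau>0$ with $\tau^2>2\epsilon\sup_{t\leq T}\|u(t)\|$ and
 \[ U^s:=\max_{t\in[0,T]}\left(u(t)-\frac{(t-s)^2}{\epsilon}\right)
    \quad\mbox{for all } s\in[\tau,T-\tau]. \]
 Then, $U^s$ is upper semicontinuous with $u(s)\leq U^s\leq\sup_{|t-s|<\tau}u(t)$. For
 $0<\lambda\leq s-\tau$, it is a subsolution of equation~\eqref{eq:res} with
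 $g=U^{s-\lambda}+\lambda^2/\epsilon$.
\end{lemma}
\begin{proof}
 Every maximizer $t$ satisfies $|t-s|<\tau$, which gives the first claim and $0<t<T$. If $U^s-f$
 attains its maximum at $x$ and $t$ is a maximizer for $U^s(x)$, then $2(t-s)/\epsilon\leq(Af)(x)$.
 Therefore,
 \[ U^s(x)-\lambda(Af)(x)\leq u(t,x)-\frac{(t-s+\lambda)^2}{\epsilon}+\frac{\lambda^2}{\epsilon}
    \leq U^{s-\lambda}(x)+\frac{\lambda^2}{\epsilon}. \qedhere \]
\end{proof}

\begin{theorem} \label{thm:convex}
 If $A$ is convex, the following statements are equivalent:
 \begin{enumerate}
  \item The comparison principle holds.
  \item For every convex scheme $(I(h))_{h>0}$ on $\Cb$, $f\in\Cb$ and $t>0$, the sequence
   $(I(t/n)^nf)_{n\in\N}$ converges pointwise.
  \item For every $\lambda>0$ and $g\in\Cb$, it holds that $U\leq V$ for all subsolutions $U$ and
   supersolutions $V$ of equation~\eqref{eq:res}.
 \end{enumerate}
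 In this case, the semigroup $(S(t))_{t\geq0}$ from Theorem~\ref{thm:main} is convex.
\end{theorem}
\begin{proof}
 By Theorem~\ref{thm:main}, statement~(i) implies~(ii). For $f,\psi\in D$, we have
 \begin{equation} \label{eq:convex}
  A\big(af+(1-a)\psi\big)\leq aAf+(1-a)A\psi \quad\mbox{for all } a\in[0,1],
 \end{equation}
 and the reverse inequality holds for $a\geq1$. Put $C_0:=\|A0\|+1$. For all $x\in E$ and $r>0$,
 there is a cutoff $\chi$ for $(\{x\},r)$ with $A\chi\leq C_0$.

 First, we show that~(iii) implies~(i). Let $u$ be a subsolution and $v$ a supersolution with
 $u(0)\leq v(0)$. Fix $t>0$, $x\in E$, $T:=2t$ and $\theta>0$. By inequality~\eqref{eq:convex}, the
 function
 \[ \tilde u(s):=(1+\theta)u(s)-\theta\big(\chi+C_0s+\|u(0)\|\big) \]
 is a subsolution with $\tilde u(0)\leq v(0)$. For large $r$, it holds that
 $\tilde u(s)\leq v(s')$ outside a compact set for all $s,s'\in[0,T]$. Let $U^s$ and $V^s$ be the
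 functions from Lemma~\ref{lem:conv} for $\tilde u$ and from its counterpart for $v$, and let
 $m(s):=\sup_E(U^s-V^s)$. There exists $g\in\Cb$ with
 $U^{s-\lambda}-m(s-\lambda)\leq g\leq V^{s-\lambda}$. For this right-hand side,
 $U^s-m(s-\lambda)-\lambda^2/\epsilon$ is a subsolution and $V^s+\lambda^2/\epsilon$ is a
 supersolution of equation~\eqref{eq:res}. Hence, $m(s)\leq m(s-\lambda)+2\lambda^2/\epsilon$. We
 iterate this with $\lambda:=(t-\tau)/n$ and let $n\to\infty$ to obtain
 \[ \tilde u(t,x)-v(t,x)\leq m(t)\leq m(\tau)
    \leq\sup_{s,s'\leq2\tau}\,\sup_E\big(\tilde u(s)-v(s')\big). \]
 By semicontinuity and compactness, the right-hand side has a non-positive limit as
 $\epsilon,\tau\downarrow0$. Since $\chi(x)=0$, letting $\theta\downarrow0$ yields
 $u(t,x)\leq v(t,x)$.

 For the rest of the proof, we assume~(ii). Rescaling time replaces $A$ by $\lambda A$, so that it
 suffices to show~(iii) for $\lambda=1$. Suppose that $U(x)>V(x)$ for some $x\in E$.

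 Second, we reduce to the case that $g\in D$ and that $M:=\sup_E(U-V)>0$ is attained at some point
 $x_0$. By inequality~\eqref{eq:convex}, the function $(1+\theta)U-\theta\chi$ is a subsolution for
 the right-hand side $g-\theta\chi+\theta(\|g\|+C_0)$. For large $r$, the function
 $\max\{g-\theta\chi,-\|g\|\}$ is constant outside a compact set. Thus, there exists $\psi\in D$
 with $g-\theta\chi-\theta\leq\psi\leq g$. For the right-hand side $\psi$, the function $V$ is a
 supersolution and
 \[ (1+\theta)U-\theta(\chi+\|g\|+C_0+1) \]
 is a subsolution. If $\theta$ is small and $r$ is large, the latter exceeds $V$ at $x$ and lies
 below $V$ outside a compact set. This proves the reduction.

 Third, we construct two convex schemes. Let $U_a:=g+a(U-g)$ and $V_a:=g+a(V-g)$ for $a>0$. It is
 enough to consider $h\in(0,1]$. For $t\in[0,h]$, we define
 \[ u(t):=U_{e^t}-2\|Ag\|ht \quad\mbox{and}\quad v(t):=V_{e^{t-h}}+2\|Ag\|ht. \]
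 Suppose that $v-\phi$ has a minimum at $(t,y)$ with $0<t<h$. Put $a:=e^{t-h}$ and write
 $\phi(t)=af+(1-a)g$ with $f\in D$. Then, $V-f$ attains its minimum at $y$, and
 inequality~\eqref{eq:convex} implies
 \[ (A\phi(t))(y)\leq a(V-g)(y)+h\|Ag\|\leq\partial_tv(t,y)=\partial_t\phi(t,y). \]
 Hence, $v$ is a supersolution on $(0,h)$. In the same way, $u$ is a subsolution on $(0,h)$, where
 we use $0\leq e^t-1\leq2h$. The proof of Lemma~\ref{lem:barrier} applies on $[0,b]$ for every
 $b<h$. Since $u$ and $v$ are norm continuous in time, its conclusion extends to $b=h$.

 Let $\mathcal C_h$ be the convex set of all classical supersolutions on $[0,h]$ and
 \[ \mathcal W_h:=\{\theta v+(1-\theta)\phi+c\colon\theta\in[0,1],\,\phi\in\mathcal C_h,\,c\in\R\},\]
 which is convex as well. The operators
 \begin{align*}
  I_0(h)f&:=\inf\{w(h)\colon w\in\mathcal C_h,\,w(0)\geq f\}, \\
  J_0(h)f&:=\inf\{w(h)\colon w\in\mathcal W_h,\,w(0)\geq f\}
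 \end{align*}
 are therefore convex, monotone and cash additive. Let $\eta$ be a classical subsolution on $[0,h]$
 and $w=\theta v+(1-\theta)\phi+c\in\mathcal W_h$ with $w(0)\geq\eta(0)$. We claim that
 $w(h)\geq\eta(h)$. For $\theta=0$, this is Lemma~\ref{lem:barrier}. For $\theta>0$, the function
 $\eta':=(\eta-(1-\theta)\phi-c)/\theta$ is a classical subsolution by
 inequality~\eqref{eq:convex}, and the claim follows from $w-\eta=\theta(v-\eta')$. Consequently,
 $I_0$ and $J_0$ map $\Fb$ into itself and satisfy the assumptions of Lemma~\ref{lem:scheme}.

 Let $I$ be given by the first expression in~\eqref{eq:discrete} for $I_0$ and $J$ by the third one
 for $J_0$, where the points are chosen such that $V(y_i^h)\leq\inf_{O_i^h}V+h^2$. Both are convex
 schemes with values in $\Cb$. It follows from $I(h)U\geq I_0(h)U\geq u(h)$ and
 $J_0(h)v(0)\leq v(h)$ that
 \begin{equation} \label{eq:onestep}
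  I(h)U\geq U_{e^h}-Ch^2 \quad\mbox{and}\quad J(h)V_{e^{-h}}\leq V+Ch^2.
 \end{equation}
 Here and below, $C$ denotes constants which do not depend on $a$, $h$ and $t$.

 Fourth, we derive a contradiction. For small $h$, the convexity of the schemes and the
 inequalities~\eqref{eq:time} and~\eqref{eq:onestep} imply
 \[ I(h)U_a\geq aI(h)U+(1-a)I(h)g\geq U_{ae^h}-Cah^2-C(a-1)h \]
 for all $a\geq1$ and
 \[ J(h)V_{ae^{-h}}\leq aJ(h)V_{e^{-h}}+(1-a)J(h)g\leq V_a+Ch^2+C(1-a)h \]
 for all $a\in(0,1]$. Hence, for every $t\in(0,1]$ and large $n$,
 \begin{equation} \label{eq:nsteps}
  I\big(\tfrac tn\big)^nU\geq U_{e^t}-Ct^2 \quad\mbox{and}\quad
  J\big(\tfrac tn\big)^nV_{e^{-t}}\leq V+Ct^2.
 \end{equation}
 We apply~(ii) to $I$, to $J$ and to the scheme which interlaces them as in the proof of
 Theorem~\ref{thm:main}. This shows that
 \[ \Phi_t(f):=\lim_{n\to\infty}\big(I\big(\tfrac tn\big)^nf\big)(x_0)
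    =\lim_{n\to\infty}\big(J\big(\tfrac tn\big)^nf\big)(x_0) \quad\mbox{for all } f\in\Cb. \]
 The functional $\Phi_t$ is convex, and it follows from~\eqref{eq:psi} and~\eqref{eq:time} that
 $\Phi_t(f)\to f(x_0)$ as $t\downarrow0$. Now, choose $f\in\Cb$ with $U-M\leq f\leq V$, so that
 $f(x_0)=V(x_0)=U(x_0)-M$. With $s:=1-e^{-t}$, inequality~\eqref{eq:nsteps} yields
 \[ \Phi_t(f)\geq f(x_0)+t(U-g)(x_0)-Ct^2 \quad\mbox{and}\quad
    \Phi_t\big(f-s(f-g)\big)\leq f(x_0)+Ct^2. \]
 By the convexity of $\Phi_t$,
 \[ t(U-g)(x_0)-Ct^2\leq\Phi_t(f)-\Phi_t\big(f-s(f-g)\big)\leq s\big(\Phi_t(2f-g)-\Phi_t(f)\big). \]
 Dividing by $t$ and letting $t\downarrow0$ gives $U(x_0)\leq f(x_0)$, which contradicts $M>0$.

 Finally, the convex scheme $I$ does not depend on $U$ and $V$. If~(i) holds, it converges to
 $(S(t))_{t\geq0}$, which is therefore convex.
\end{proof}

\begin{remark}
 Let $A$ be convex with $A0=0$. Then, the two schemes in the previous proof preserve constants.
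 Moreover, if $f_n\downarrow0$ in $\Cb$, Dini's theorem and the classical supersolutions
 $\chi+\epsilon(1+t)$ show that $I(h)f_n\downarrow0$ and $J(h)f_n\downarrow0$. Thus, both schemes
 consist of state-dependent convex expectations which are continuous from above. In other words, the
 comparison principle is necessary and sufficient for a limit theorem to hold for all triangular
 arrays of such convex expectations with infinitesimal behaviour $A$.
\end{remark}

\section{Martingale problems}
\label{sec:MP}

In this section, the operator $A$ is built from a family of linear operators.

\begin{assumption} \label{ass:L}
 Let $\A$ be a compact metric space, $c\in\Cb(E\times\A)$ and $(L_\alpha)_{\alpha\in\A}$ a family of
 linear operators $L_\alpha\colon D\to\Cb$ which satisfy the following conditions:
 \begin{enumerate}
  \item $(L_\alpha f)(x)\leq0$ whenever $f\in D$ attains its maximum at $x$.
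  \item The function $Lf\colon(x,\alpha)\mapsto(L_\alpha f)(x)$ is bounded and continuous for all
   $f\in D$.
  \item For every $K\Subset E$ and $r,\epsilon>0$, there exists a cutoff $\chi$ for $(K,r)$ with
   $L\chi\leq\epsilon$.
 \end{enumerate}
\end{assumption}

All Bellman and Isaacs operators formed from $L_\alpha-c(\cdot,\alpha)$ satisfy
Assumption~\ref{ass:A}. Let $\mathcal R$ be the set of all measures on $\R_+\times\A$ whose first
marginal is the Lebesgue measure. It is compact and metrizable in the vague topology. We denote by
$(X,\Lambda)$ the canonical pair on the product of the Skorokhod space $D_E[0,\infty)$ with
$\mathcal R$ and write
\[ \int_0^tH(X_s,\Lambda_s)\,\d s:=\int_{[0,t]\times\A}H(X_s,\alpha)\,\Lambda(\d s,\d\alpha). \]

\begin{definition}
 A relaxed solution starting at $x\in E$ is a probability measure $\P$ with $\P(X_0=x)=1$ such that
 \[ f(X_t)-\int_0^t(Lf)(X_s,\Lambda_s)\,\d s \]
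 is a martingale w.r.t. the canonical filtration for all $f\in D$. The set of these measures is
 denoted by $\p(x)$.
\end{definition}

We collect three standard properties. Testing with finitely many functions which lie between
indicators of small balls shows that, for every $K\Subset E$ and $\delta>0$, there exists $C\geq0$
with
\begin{equation} \label{eq:short}
 \P(\rho(X_t,x)>\delta)\leq Ct \quad\mbox{for all } t\geq0,\ x\in K \mbox{ and } \P\in\p(x).
\end{equation}
Testing with $f$ and $f^2$ yields $\e[|f(X_t)-f(X_s)|^2]\leq C|t-s|$, so that $X$ has no fixed times
of discontinuity. Finally, the conditional law of the shifted pair given the past up to time $s$
belongs almost surely to $\p(X_s)$. This follows as in~\cite[Section~6.1]{SV}, because the set
$\{(f,Lf)\colon f\in D\}$ has a countable subset which is dense w.r.t. bounded and locally uniform
convergence.

\subsection{Subsolutions and relaxed controls}

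\begin{theorem} \label{thm:sub}
 Suppose that Assumption~\ref{ass:L} holds and let $u$ be a subsolution for the operator
 $Af:=\max_{\alpha\in\A}(L_\alpha f-c(\cdot,\alpha))$. Then, for every $t>0$ and $x\in E$, there
 exists $\P\in\p(x)$ with
 \[ u(t,x)\leq\e_\P\left[u(0,X_t)-\int_0^tc(X_s,\Lambda_s)\,\d s\right]. \]
\end{theorem}
\begin{proof}
 First, let $g$ be bounded and upper semicontinuous, $U$ a subsolution of equation~\eqref{eq:res}
 and $y\in E$. We show that there exists a probability measure $m$ on $E\times\A$ with
 \begin{equation} \label{eq:kernel}
  U(y)\leq\int(g-\lambda c)\,\d m \quad\mbox{and}\quad
  \int(f-\lambda Lf)\,\d m=f(y) \quad\mbox{for all } f\in D.
 \end{equation}
 For every bounded function $H\colon E\times\A\to\R$, we define
 \[ p(H):=\inf_{f\in D}\Big(f(y)+\sup_{E\times\A}(H-f+\lambda Lf)\Big). \]
 Let $f\in D$, $\epsilon>0$ and $\chi$ be a cutoff for $(\{y\},r)$ with $L\chi\leq\epsilon$. For
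 large $r$, the function $U-f-\chi$ attains its maximum at some point $z$, and therefore
 \[ U(y)-f(y)\leq U(z)-f(z)\leq g(z)-f(z)+\lambda(Af)(z)+\lambda\epsilon. \]
 This shows that $U(y)\leq p(g-\lambda c)$. In particular, $p$ is finite. Moreover, $p$ is sublinear
 with $p(H)\leq\sup H$. By the Hahn--Banach theorem, there exists a linear functional $\ell\leq p$
 with $\ell(g-\lambda c)=p(g-\lambda c)$. It is positive with $\ell(1)=1$. Applying the inequality
 $p(f-\lambda Lf)\leq f(y)$ to $f$ and $-f$ yields $\ell(f-\lambda Lf)=f(y)$. In particular, the
 previous cutoffs satisfy $\ell(\chi)\leq\lambda\epsilon$. Hence, $\ell$ is tight and its
 restriction to $\Cb(E\times\A)$ is given by a probability measure $m$. Approximating $g$ from above
 by continuous functions, we obtain $\ell(g-\lambda c)\leq\int(g-\lambda c)\,\d m$, which
 proves~\eqref{eq:kernel}. The set of all pairs $(y,m)$ satisfying~\eqref{eq:kernel} is Borel. By the
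 Jankov--von Neumann theorem~\cite[Proposition~7.49]{BSh}, we can choose $m$ as a universally
 measurable function of $y$.

 Second, we construct a sequence of Markov chains. For large $n\in\N$, we apply
 Lemma~\ref{lem:conv} with $T:=2t$, $\epsilon_n:=n^{-1/2}$, $\tau_n\to0$ and
 $\lambda_n:=(t-\tau_n)/n$. For $0\leq k<n$, let $m_k$ be the kernel from the first step for
 \[ U:=U^{t-k\lambda_n} \quad\mbox{and}\quad g:=U^{t-(k+1)\lambda_n}+\lambda_n^2/\epsilon_n. \]
 For $k\geq n$, let $m_k:=m_0$. Put $Y_0:=x$, fix $\alpha_0\in\A$ and let $(Y_{k+1},\alpha_{k+1})$
 have the conditional law $m_k(Y_k)$ given the past. The inequality in~\eqref{eq:kernel} and
 Lemma~\ref{lem:conv} imply
 \begin{equation} \label{eq:chain}
  u(t,x)\leq\e\left[\sup_{s\leq2\tau_n}u(s,Y_n)-\lambda_n\sum_{k=1}^nc(Y_k,\alpha_k)\right]
  +\frac{t^2}{\sqrt n}.
 \end{equation}
 By the identity in~\eqref{eq:kernel}, the process $f(Y_k)-\lambda_n\sum_{i=1}^k(Lf)(Y_i,\alpha_i)$
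 is a martingale for all $f\in D$. Define $X_s^n:=Y_{\lfloor s/\lambda_n\rfloor}$ and
 $\Lambda_s^n:=\delta_{\alpha_{\lfloor s/\lambda_n\rfloor}}$. Then,
 \begin{equation} \label{eq:almost}
  f(X_s^n)-\int_0^s(Lf)(X_r^n,\Lambda_r^n)\,\d r
 \end{equation}
 differs from a martingale by at most $3\lambda_n\|Lf\|$.

 Third, we pass to the limit. If $\chi$ is a cutoff for $(\{x\},1)$ with $L\chi\leq\epsilon$, then
 $\chi(Y_k)-k\lambda_n\epsilon$ is a supermartingale. Thus, $X^n$ leaves the compact set
 $\{\chi\leq1\}$ before time $s$ with probability at most $\epsilon s$. Since $D$ is an algebra,
 this compact containment and~\eqref{eq:almost} imply the tightness of $(X^n)_{n}$,
 see~\cite[Theorems~3.9.1 and~3.9.4]{EK}. Let $\P$ be a limit point of the laws of
 $(X^n,\Lambda^n)$. The integral in~\eqref{eq:almost} is a bounded continuous function of the pair,
 so that $\P\in\p(x)$. By Skorokhod's representation theorem, we may assume that the pairs converge
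 almost surely. Since $X$ is almost surely continuous at $t$, it holds that
 $Y_n=X^n_{t-\tau_n}\to X_t$. Now, the claim follows from inequality~\eqref{eq:chain}, the upper
 semicontinuity of $u$ and Fatou's lemma.
\end{proof}

Choosing $u=0$ and $c=0$ and replacing $\A$ by $\{\alpha\}$ shows, in particular, that the
martingale problem for each operator $L_\alpha$ has a solution.

\subsection{Games, control problems and linear operators}

Let $\A=\A_1\times\A_2$ and suppose that Assumption~\ref{ass:L} and Isaacs' condition
\[ Af:=\max_{\alpha_1\in\A_1}\min_{\alpha_2\in\A_2}\big(L_\alpha f-c(\cdot,\alpha)\big)
   =\min_{\alpha_2\in\A_2}\max_{\alpha_1\in\A_1}\big(L_\alpha f-c(\cdot,\alpha)\big) \]
hold for all $f\in D$. Let $\p_{\alpha_i}(x)$ consist of all $\P\in\p(x)$ under which the $i$-th
component of the control is constantly equal to $\alpha_i$. For $f\in\Fb$, we define
\begin{align*}
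 (W_+(h)f)(x)&:=\inf_{\alpha_2\in\A_2}\,\sup_{\P\in\p_{\alpha_2}(x)}
  \e_\P\left[f(X_h)-\int_0^hc(X_s,\Lambda_s)\,\d s\right], \\
 (W_-(h)f)(x)&:=\sup_{\alpha_1\in\A_1}\,\inf_{\P\in\p_{\alpha_1}(x)}
  \e_\P\left[f(X_h)-\int_0^hc(X_s,\Lambda_s)\,\d s\right],
\end{align*}
where outer expectations are used for non-measurable functions. The iterates $W_\pm(t/n)^nf$ are
upper and lower values in the spirit of Krasovskii and Subbotin~\cite{KSu}. One player has to keep
the action fixed between the points of the time grid, while the opponent uses relaxed controls and
selects among the solutions of the martingale problem. We say that \emph{the game has a value} if
\[ W_+\big(\tfrac tn\big)^nf-W_-\big(\tfrac tn\big)^nf\to0
   \quad\mbox{pointwise for all } t>0 \mbox{ and } f\in\Cb. \]

\begin{theorem} \label{thm:game}
 The comparison principle holds if and only if the game has a value. In this case,
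 $W_\pm(t/n)^nf\to S(t)f$ in the mixed topology for all $t>0$ and $f\in\Cb$.
\end{theorem}
\begin{proof}
 The martingale property and inequality~\eqref{eq:short} imply
 \[ \e_\P\left[f(X_h)-\int_0^hc(X_s,\Lambda_s)\,\d s\right]
    =f(x)+\e_\P\left[\int_0^h(Lf-c)(x,\Lambda_s)\,\d s\right]+o(h) \]
 uniformly in $f\in\K\Subset D$, $x\in K\Subset E$ and $\P\in\p(x)$, and the error is $O(h)$
 uniformly on $E$. Since every constant control admits a solution, $W_+$ and $W_-$ are schemes on
 $\Fb$. If the comparison principle holds, both converge to $(S(t))_{t\geq0}$ by
 Theorem~\ref{thm:main}.

 Conversely, let $u$ be a subsolution, $v$ a supersolution and $f\in\Cb$ with
 $u(0)\leq f\leq v(0)$. For every $\alpha_2\in\A_2$, the function $u$ is a subsolution for the larger
 operator $\max_{\alpha_1}(L_\alpha-c)$. For every $\alpha_1\in\A_1$, the function $-v$ is a
 subsolution for $\max_{\alpha_2}(L_\alpha+c)$. Hence, Theorem~\ref{thm:sub} yields
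 $u(s+h)\leq W_+(h)u(s)$ and $W_-(h)v(s)\leq v(s+h)$. By induction,
 \begin{equation} \label{eq:game}
  u(t)\leq W_+\big(\tfrac tn\big)^nf \quad\mbox{and}\quad W_-\big(\tfrac tn\big)^nf\leq v(t)
  \quad\mbox{for all } n\in\N.
 \end{equation}
 If the game has a value, we obtain $u(t)\leq v(t)$.
\end{proof}

If $\A_2$ is a singleton, then $A$ is a Bellman operator and $W_+(t)f$ is the value function of the
relaxed control problem. If, in addition, the martingale problem for every $L_\alpha$ is well-posed,
the iterates of $W_-$ are the ones from Nisio's construction~\cite{Nisio}.

\begin{corollary} \label{cor:control}
 Let $\A_2$ be a singleton. Then, the comparison principle holds if and only if
 \[ W_+(t)f\leq\limsup_{n\to\infty}W_-\big(\tfrac tn\big)^nf
    \quad\mbox{for all } t>0 \mbox{ and } f\in\Cb. \]
 In this case, $S(t)f=W_+(t)f$.
\end{corollary}
\begin{proof}
 If the comparison principle holds, Theorem~\ref{thm:sub} and conditioning yield
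 $S(t)f\leq W_+(t)f\leq W_+(t/n)^nf$, and both claims follow from Theorem~\ref{thm:game}. The
 converse follows from Theorem~\ref{thm:sub} and the second inequality in~\eqref{eq:game}.
\end{proof}

\begin{corollary} \label{cor:linear}
 For a linear operator $A$ satisfying Assumption~\ref{ass:A}, the following statements are
 equivalent:
 \begin{enumerate}
  \item The comparison principle holds.
  \item For every $x\in E$, the martingale problem for $A$ has a unique c\`adl\`ag solution $\P_x$
   starting at $x$.
  \item The sum of any two subsolutions is a subsolution.
 \end{enumerate}
\end{corollary}
\begin{proof}
 Assumption~\ref{ass:L} holds with a singleton $\A$ and $c=0$. If~(i) holds, then
 Corollary~\ref{cor:control} implies
 $-(S(t)(-f))(x)\leq\e_\P[f(X_t)]\leq(S(t)f)(x)$ for all $\P\in\p(x)$ and $f\in\Cb$. The two bounds
 are viscosity solutions with the same initial value and therefore coincide. This determines the
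 one-dimensional distributions and, by conditioning, all finite-dimensional ones.

 If~(ii) holds, Theorem~\ref{thm:sub} yields $u(t,x)\leq\e_{\P_x}[u(t-h,X_h)]$ for every subsolution
 $u$ and $0<h\leq t$. The sum $w$ of two subsolutions satisfies the same inequality. At a maximum
 $(t,x)$ of $w-\phi$, we obtain $\phi(t,x)\leq\e_{\P_x}[\phi(t-h,X_h)]$ for small $h$, and letting
 $h\downarrow0$ gives $\partial_t\phi\leq A\phi$ at this point.

 If~(iii) holds, then $u-v$ is a subsolution for all subsolutions $u$ and supersolutions $v$. Hence,
 Lemma~\ref{lem:barrier} with $\phi=0$ implies~(i).
\end{proof}

The implication from~(i) to~(ii) is, in resolvent form, due to Costantini and Kurtz~\cite{CK}. By
the converse, well-posedness results for martingale problems are comparison principles. For
instance, by the theorem of Bass~\cite{Bass}, the comparison principle holds for the variable order
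operator $-(-\Delta)^{a(x)/2}$ on $\R$ if $a$ is Dini continuous and bounded away from $0$ and~$2$.

\section{Comparison principles from stochastic analysis}
\label{sec:app}

\subsection{Pathwise uniqueness}

Let $E:=\R^d$, $D:=\Cbi$ and $\A$ be a compact metric space. Let $b$, $\sigma$ and $c$ be bounded
continuous functions on $\R^d\times\A$ with values in $\R^d$, $\R^{d\times m}$ and $\R$. We define
\[ F_\alpha(x,p,M):=b(x,\alpha)\cdot p+\tfrac12\tr\big(\sigma\sigma^T(x,\alpha)M\big)-c(x,\alpha) \]
and consider $Af:=F(\cdot,\nabla f,D^2f)$ for a continuous function $F$ with
\begin{equation} \label{eq:F}
 F(x,p,M)-F(y,q,N)\leq\max_{\alpha\in\A}\big(F_\alpha(x,p,M)-F_\alpha(y,q,N)\big).
\end{equation}
This covers all Bellman and Isaacs operators formed from $(F_\alpha)_{\alpha\in\A}$, with or without
Isaacs' condition. Here, Definition~\ref{def:visc} agrees with the one in~\cite[Section~8]{CIL},
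since every parabolic semijet is realized by a test function $\gamma(t)+f(x)$ up to an arbitrarily
small change of the Hessian.

Let $\hat L_\alpha$ be the generator on $\R^{2d}$ of two solutions driven by the same noise, i.e.,
with drift $(b(x,\alpha),b(y,\alpha))$ and with the volatility obtained by stacking
$\sigma(x,\alpha)$ and $\sigma(y,\alpha)$. We say that \emph{pathwise uniqueness} holds if every
relaxed solution for $(\hat L_\alpha)_{\alpha\in\A}$ which starts on the diagonal stays there.

\begin{theorem} \label{thm:path}
 Pathwise uniqueness implies the comparison principle.
\end{theorem}
\begin{proof}
 Let $u$ be a subsolution and $v$ a supersolution with $u(0)\leq v(0)$. Define
 $w(t,x,y):=u(t,x)-v(t,y)$ and suppose that $w-\phi$ has a maximum at $(t,x,y)$ with $t>0$. By the
 parabolic theorem of sums~\cite[Theorem~8.3]{CIL} and the continuity of $F$, for every
 $\epsilon>0$, there exist symmetric matrices $M$ and $N$ with
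 \[ \partial_t\phi\leq F(x,\nabla_x\phi,M)-F(y,-\nabla_y\phi,N) \quad\mbox{and}\quad
    \begin{pmatrix}M&0\\0&-N\end{pmatrix}\leq D^2\phi+\epsilon(D^2\phi)^2. \]
 We use inequality~\eqref{eq:F} and let $\epsilon\downarrow0$ to obtain
 \[ \partial_t\phi\leq\max_{\alpha\in\A}\big(\hat L_\alpha\phi-\hat c(x,y,\alpha)\big),
    \quad\mbox{where } \hat c(x,y,\alpha):=c(x,\alpha)-c(y,\alpha). \]
 Thus, $w$ is a subsolution for a Bellman operator on $\R^{2d}$. By Theorem~\ref{thm:sub}, there
 exists a relaxed solution starting at $(x,x)$ with
 \[ w(t,x,x)\leq\e\left[w(0,X_t,Y_t)-\int_0^t\hat c(X_s,Y_s,\Lambda_s)\,\d s\right]. \]
 Since $X=Y$, the right-hand side is non-positive.
\end{proof}

We apply this to the setting of~\cite[Section~4]{BK}. Let $\E$ be a convex expectation on the
continuous functions on $\R^m$ with at most quadratic growth which is continuous from above and
satisfies $\E[a\cdot\xi]=0$ for all $a\in\R^m$, where $\xi:=\id_{\R^m}$. We assume that
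$G(M):=\E[\frac12\xi^TM\xi]$ is Lipschitz continuous, which is the case if $\E$ is dominated by a
sublinear expectation with finite second moments. Let $(\xi_k)_{k\in\N}$ be iid with distribution
$\E$ under a convex expectation $\bar\E$ in the sense of Peng~\cite{Peng}, where independence is
tested with bounded continuous functions. For bounded continuous $b\colon\R^d\to\R^d$ and
$\sigma\colon\R^d\to\R^{d\times m}$, we define $X_0^n:=x$ and
\[ X_{k+1}^n:=X_k^n+\tfrac1nb(X_k^n)+\tfrac1{\sqrt n}\sigma(X_k^n)\xi_{k+1}. \]

\begin{corollary} \label{cor:CLT}
 Assume that solutions of $\d X_t=b(X_t)\,\d t+\sigma(X_t)\,\d Z_t$ are pathwise unique for every
 continuous martingale $Z$ whose quadratic covariation has a bounded density. Then,
 \[ \lim_{n\to\infty}\frac1n\bar\E\big[nf(X_n^n)\big]=u(1,x) \quad\mbox{for all } f\in\Cb, \]
 where $u$ is the unique viscosity solution of
 $\partial_tu=b\cdot\nabla u+G(\sigma^TD^2u\,\sigma)$ with $u(0)=f$.
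\end{corollary}
\begin{proof}
 Let $(I(h)f)(x):=h\E[\frac1hf(x+hb(x)+\sqrt h\sigma(x)\xi)]$. By independence, the sequence in the
 statement equals $(I(1/n)^nf)(x)$. For $f\in\Cbi$, Taylor's formula and $\E[a\cdot\xi]=0$ yield
 \[ \frac{I(h)f-f}{h}=b\cdot\nabla f+\E\big[\tfrac12\xi^T\sigma^TD^2f\,\sigma\xi+R_h\big], \]
 where $|R_h|\leq C(1+|\xi|^2)$ and $R_h\to0$ locally uniformly. As in the proof
 of~\cite[Theorem~4.1]{BK}, continuity from above shows that $(I(h))_{h>0}$ is a convex scheme. Since
 $G$ is monotone and Lipschitz continuous, there exists $r\geq0$ with
 $G(M)-G(N)\leq\max_{\alpha\in\A}\frac12\tr(\alpha(M-N))$, where $\A$ consists of all symmetric
 matrices with spectrum in $[0,r]$. Hence, inequality~\eqref{eq:F} holds with the volatility
 $\sigma(x)\sqrt\alpha$. On an extended probability space, both components of a relaxed solution for
 $(\hat L_\alpha)_{\alpha\in\A}$ solve the stochastic differential equation for the same martingale
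 $Z$. The claim follows from Theorem~\ref{thm:path} and Theorem~\ref{thm:main}.
\end{proof}

By the argument of Yamada and Watanabe~\cite{YW}, the assumption is satisfied, e.g., if $d=1$, $b$
is Lipschitz continuous and $\sigma$ is $\frac12$-H\"older continuous.

\subsection{Uniqueness in law}

Pathwise uniqueness can fail even for non-degenerate equations on the real line with continuous
coefficients, see Barlow~\cite{Barlow}. For convex semilinear equations, it is not needed. We return
to a general space $E$. Let $L\colon D\to\Cb$ and $\partial\colon D\to\Cb(E;\R^m)$ be linear
operators with
\[ \partial(fg)=f\partial g+g\partial f \quad\mbox{and}\quad |\partial f|^2\leq\Gamma(f,f)
   \quad\mbox{for all } f,g\in D, \]
where $\Gamma(f,g):=L(fg)-fLg-gLf$. Let $\A\subset\R^m$ be compact and convex with $0\in\A$ and let
$c\in\Cb(E\times\A)$ be convex in $\alpha$. We suppose that the operators
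$L_\alpha:=L+\alpha\cdot\partial$ satisfy Assumption~\ref{ass:L} and that all relaxed solutions have
continuous paths.

\begin{theorem} \label{thm:law}
 If the martingale problem for $L$ is well-posed, the comparison principle holds for
 \[ Af:=Lf+\max_{\alpha\in\A}\big(\alpha\cdot\partial f-c(\cdot,\alpha)\big). \]
\end{theorem}
\begin{proof}
 We fix $t>0$ and $x\in E$ and work on ${\rm C}([0,t];E)$. For a bounded predictable process
 $\alpha$, we call $\Q$ an $\alpha$-solution if $X_0=x$ and
 $M^f:=f(X)-\int_0^\cdot(L_{\alpha_s}f)(X_s)\,\d s$ is a $\Q$-martingale for all $f\in D$. In this
 case, $\d\langle M^f,M^g\rangle_s=\Gamma(f,g)(X_s)\,\d s$.

 First, we construct Girsanov transforms. Let $\Q$ be an $\alpha$-solution and $\mathcal H$ the
 $L^2$-closure of all finite sums $\sum_k\int h_k\,\d M^{f_k}$ with bounded simple predictable
 integrands. Since $|\partial f|^2\leq\Gamma(f,f)$, mapping such a sum to
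 $\sum_kh_k\partial f_k(X)$ defines a contraction $\Pi\colon\mathcal H\to L^2(\d s\otimes\Q)$ which
 commutes with multiplication of the integrands by bounded predictable processes. Hence, for bounded
 predictable $\beta$, the continuous martingale $N:=\Pi^*\beta$ satisfies
 \[ \d\langle N,M^f\rangle_s=\beta_s\cdot\partial f(X_s)\,\d s \quad\mbox{and}\quad
    \d\langle N\rangle_s\leq|\beta_s|^2\,\d s. \]
 By Girsanov's theorem, $Z^\beta\Q$ is an $(\alpha+\beta)$-solution, where
 $Z^\beta:=\exp(N_t-\frac12\langle N\rangle_t)$.

 Second, we show that $\alpha$-solutions are unique. Given two of them, we apply the previous
 construction to $\Q:=\frac12(\Q_1+\Q_2)$ and $\beta:=-\alpha$. Since $\Q_i\leq2\Q$ and $N$ is a
 limit of simple integrals, $N$ is a martingale with the same brackets under both measures. Thus,
 $Z^\beta\Q_1$ and $Z^\beta\Q_2$ solve the martingale problem for $L$ on $[0,t]$ and therefore
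 coincide. This implies $\Q_1=\Q_2$.

 Third, we verify the condition from Corollary~\ref{cor:control}. Let $\P\in\p(x)$ and let $\alpha$
 be the conditional expectation of the barycentre of $\Lambda_s$ under $\d s\otimes\P$ given the
 predictable $\sigma$-algebra of $X$. Then, the law $\Q$ of $X$ is an $\alpha$-solution and, by
 Jensen's inequality, replacing $\Lambda$ by $\alpha$ does not increase the expected cost. Let
 $\alpha^n$ be zero on $[0,t/n]$ and, on each following interval of length $t/n$, equal to the average
 of $\alpha$ over the preceding one. Since $\alpha^n\to\alpha$ in $L^2(\d s\otimes\Q)$, the
 $\alpha^n$-solutions $\Q^n:=Z^{\alpha^n-\alpha}\Q$ converge to $\Q$ in total variation. On each
 interval, the conditional law under $\Q^n$ is the unique solution for a constant control. Hence, for
 every $f\in\Cb$, backward induction yields
 \begin{align*}
  \e_\P\left[f(X_t)-\int_0^tc(X_s,\Lambda_s)\,\d s\right]
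  &\leq\lim_{n\to\infty}\e_{\Q^n}\left[f(X_t)-\int_0^tc(X_s,\alpha_s^n)\,\d s\right] \\
  &\leq\limsup_{n\to\infty}\big(W_-\big(\tfrac tn\big)^nf\big)(x). \qedhere
 \end{align*}
\end{proof}

On $\R^d$, the theorem applies with $\partial:=\sigma^T\nabla$ to
\[ \partial_tu=b\cdot\nabla u+\tfrac12\tr(\sigma\sigma^TD^2u)+H(x,\sigma^T\nabla u), \]
where $H(x,p):=\max_{\alpha\in\A}(\alpha\cdot p-c(x,\alpha))$, as soon as $b$ and $\sigma$ are
bounded and continuous and the uncontrolled equation has uniqueness in law. It also applies to the
Fleming--Viot operator with Brownian mutation on the probability measures on a torus, whose
martingale problem is well-posed by~\cite[Section~10.4]{EK}. There, choosing
$\partial f:=\Gamma(f,\psi)$ for a smooth linear functional $\psi$ with $\Gamma(\psi,\psi)\leq1$
yields the comparison principle for the control of the selection intensity.

\section{Conclusion}

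For a generator satisfying the maximum principle, the convergence of all Chernoff approximations,
the uniqueness of the semigroup, the comparison principle and the well-posedness of the associated
stochastic problem are the same property. It can therefore be verified with analytic or with
probabilistic tools, whichever are available, and a counterexample in one of these theories is a
counterexample in all of them.

Our setting has three restrictions. The state space is locally compact, the operators are cash
additive and act on bounded functions, and the control sets in Section~\ref{sec:MP} are compact. In
particular, we do not treat the weighted spaces in~\cite{BK}, and the results provide no convergence
rates. Furthermore, while Theorem~\ref{thm:convex} shows that convex schemes suffice for a convex
generator, we do not know whether statement~(iii) of Theorem~\ref{thm:main} can be restricted to
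convex semigroups on $\Fb$.

\end{document}
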